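\documentclass[reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}
\title{Maximum directed cuts in $D(1,1)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Lehel, Maffray and Preissmann:
if a digraph has $m$ edges and at most $t$ disjoint directed triangles,
and each of its vertices has indegree or outdegree at most one, then
some directed cut has at least $(2m-t)/5$ edges.
\end{abstract}

\section{Introduction}

All digraphs in this note are finite and have no loops or parallel
edges; two opposite edges are allowed.  The edge $xy$ leaves its
{\it tail} $x$ and enters its {\it head} $y$.  We write $d^-(v)$ and
$d^+(v)$ for the numbers of edges entering and leaving $v$.  The class
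$D(1,1)$ consists of the digraphs in which each vertex $v$ satisfies
$d^-(v)\le 1$ or $d^+(v)\le 1$.

The {\it directed cut} given by a vertex partition $(X,Y)$ is the set
of edges with tail in $X$ and head in $Y$.  Call a set $A$ of edges
{\it free} if no vertex is both the tail of an edge of $A$ and the head
of an edge of $A$.  Directed cuts are free, and a free set lies in the
directed cut obtained by taking its tails for $X$.  So it is enough to
look for large free sets.

Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott \cite{alonetal} showed
that a digraph in $D(1,1)$ with $m$ edges has a directed cut of size at
least $m/3$, and of size at least $2m/5$ if it is acyclic.  Lehel,
Maffray and Preissmann \cite{lmp} generalized both results by proving
the bound $(2m-t)/5$, where $t$ is the largest number of disjoint
directed triangles.  Later Xu and Yu \cite{xuyu} characterized the
extremal acyclic digraphs, and their approach gave another proof for
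digraphs without directed triangles.  Chen, Gu and Li \cite{cgl}
obtained the bound $(3m-1)/8$ for connected digraphs.  We have not had
access to the texts of these last two papers, so the comparison that
follows is with \cite{lmp}.

In Section~\ref{secd11} we prove the bound $(2m-t)/5$ from first
principles.  The opening moves are those of \cite{lmp}: our
Claim~\ref{reduce} is their method of reducing pairs, and our
Claim~\ref{cycles}, which finds two families of directed cycles in a
minimal counterexample, is their third claim.  Both are proved again
here.  The greater part of the proof in \cite{lmp} comes after this
point.  It shows that the cycles are odd, that they cover all vertices,
and that contracting them gives a simple graph, and it ends with a
reduction along a shortest cycle of that graph.  Each of these four
steps needs its own reducing pairs, of unbounded size.  We replace them
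by one reduction with at most four edges and a greedy choice in a
perfect matching.  Parity and contraction are not used.  Neither is the
preliminary analysis of triangles in \cite{lmp}: they now occur only in
the trivial case where the digraph is a single cycle.

Section~\ref{problems} gives an example showing that the bound does not
extend to weighted digraphs, and a question arising from it.

\section{Directed cuts of digraphs in $D(1,1)$}
\label{secd11}

The following example shows that the bound to be proved is sharp for
every $t$.

\medskip

\noindent {\it Example 1.} The disjoint union of $t$ directed triangles
and $s$ directed $5$-cycles has $m=3t+5s$ edges, and its largest
directed cut has $t+2s=(2m-t)/5$ edges.

\begin{theorem}[\cite{lmp}]
\label{main}
If $D\in D(1,1)$ has $m$ edges, and $t$ is the largest number of
pairwise disjoint directed triangles in $D$, then some directed cut of
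$D$ has at least $(2m-t)/5$ edges.
\end{theorem}

\begin{proof}
Let $D$ be a counterexample with as few edges as possible and no
isolated vertices.  Both $2m-t$ and the size of a largest free set are
additive over components, so $D$ is connected.  Also, $D$ is not a
directed path or a directed cycle.  Indeed, alternate edges of a path
form a free set of size $\lceil m/2\rceil$, and those of a cycle form
one of size $\lfloor m/2\rfloor$.  This is at least $2m/5$ except for
the triangle, where it equals $1=(2m-t)/5$.

For a free set $A$, let $N(A)$ be the set of edges of $D$ that enter a
tail of $A$ or leave a head of $A$.

\begin{claim}
\label{reduce}
Every nonempty free set $A$ satisfies $|N(A)|>\frac32|A|$.
\end{claim}
Otherwise, deleting $A\cup N(A)$ removes at most $\frac52|A|$ edges and
does not increase $t$.  By minimality, the remaining digraph has a free
set $K$ with $|K|\ge (2m-t)/5-|A|$.  Then $K\cup A$ is a free set of
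size at least $(2m-t)/5$, a contradiction.  This proves
Claim~\ref{reduce}.

\medskip

Let $V^+=\{v\mid d^+(v)\ge 2\}$ and $V^-=\{v\mid d^-(v)\ge 2\}$; these
sets are disjoint.  At most one edge enters each vertex of $V^+$, and at
most one edge leaves each vertex outside $V^+$.  Reversing all edges
preserves free sets and exchanges $V^+$ with $V^-$.

\begin{claim}
\label{cycles}
The set $V^+$ induces a disjoint union of directed cycles, no edge
enters $V^+$ from outside, and each $x\in V^+$ is the tail of exactly
one edge $e(x)$ with head outside $V^+$.  The same holds for $V^-$ with
all directions reversed.
\end{claim}
If $x\in V^+$ had two outneighbors $y,y'\notin V^+$, then
$A=\{xy,xy'\}$ would be free with $|N(A)|\le 3$, contrary to
Claim~\ref{reduce}.  So each $x\in V^+$ has at most one outneighbor
outside $V^+$, and hence at least one inside.  But at most $|V^+|$ edges
of $D$ have their head in $V^+$.  Therefore each vertex of $V^+$ has
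exactly one outneighbor and one inneighbor in $V^+$, and no inneighbor
elsewhere.  Since $d^+(x)\ge2$, the edge $e(x)$ exists.  This proves
Claim~\ref{cycles}.

\begin{claim}
\label{cover}
Every vertex belongs to $V^+\cup V^-$.
\end{claim}
Suppose not.  Since $D$ is connected and is not a directed path or
cycle, $V^+\cup V^-$ is nonempty, and some $y\notin V^+\cup V^-$ has a
neighbor $x\in V^+\cup V^-$.  By symmetry assume $x\in V^+$, so that
$e(x)=xy$.  Some edge $yz$ leaves $y$, as otherwise $|N(\{xy\})|=1$.
By Claim~\ref{cycles}, $z\notin V^+$.  Let $u$ and $v$ be the
predecessor and the successor of $x$ on its cycle, and put
\[
A=\{ux,\ yz,\ e(u),\ e(v)\}.
\]
With $r=|\{u,v\}|\le 2$ we have $|A|=r+2$.

The tails of $A$ are $u$, $v$ and $y$.  One head is $x$, which is none
of these.  The other heads lie outside $V^+$, and they differ from $y$
because $xy$ is the only edge entering $y$.  Hence $A$ is free.
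Exactly $r+1$ edges enter the tails of $A$, and they include both edges
$xv$, $xy$ that leave $x$.  There are at most $r+1$ other heads, and at
most one edge leaves each.  Thus
\[
|N(A)|\le 2r+2\le \tfrac32(r+2)=\tfrac32|A|,
\]
contrary to Claim~\ref{reduce}.  This proves Claim~\ref{cover}.

\medskip

By Claims~\ref{cycles} and~\ref{cover}, $D$ consists of directed cycles
covering $V^+$, directed cycles covering $V^-$, and a perfect matching
$M$ directed from $V^+$ to $V^-$.  In particular $m=3|M|$.  Each edge of
$M$ is joined by cycle edges to at most four other edges of $M$.
Repeatedly choosing an edge of $M$ and discarding those joined to it, we
obtain $S\subseteq M$ with $|S|\ge |M|/5$ such that no cycle edge has
both ends covered by $S$.

Start from the partition $(V^+,V^-)$, and for each $xy\in S$ let $x$ and
$y$ change sides.  The new directed cut contains $M\setminus S$.  For
each $xy\in S$ it also contains the cycle edge entering $x$ and the
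cycle edge leaving $y$, since the other ends of these two edges have not
moved.  Its size is therefore at least
\[
|M|-|S|+2|S|\ \ge\ \tfrac65|M|\ =\ \tfrac25 m .
\]
So $D$ is not a counterexample, and the theorem is proved.
\end{proof}

The last step has a standard background.  Free sets are the independent
sets of the underlying graph of the line digraph, in which the edges of
$M$ become vertices of degree two.  Folding these vertices, as is done
in vertex cover algorithms \cite{ckj}, leaves a graph of maximum degree
at most four, and $S$ is a greedy independent set of that graph.

The algorithmic form of the theorem, also due to \cite{lmp}, can be read
off from the proof.  Start with $K=\emptyset$, and while edges remain,
consider a component that has an edge.  If it is a directed path or
cycle, or has the structure described after Claim~\ref{cover}, add to
$K$ the free set constructed above and delete the component.  Otherwise
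the proof of Claim~\ref{cycles} or~\ref{cover} exhibits a nonempty free
set $A$ with $|A|\le 4$ and $|N(A)|\le\frac32|A|$; add $A$ to $K$ and
delete $A\cup N(A)$.  The set $K$ stays free.  In each round it gains at
least $2/5$ of the number of edges deleted, except that it falls short
by $1/5$ when the component is a directed triangle.  These triangles are
pairwise disjoint, which gives the following.

\begin{corollary}[\cite{lmp}]
A directed cut as in Theorem~\ref{main} can be found in polynomial
time.\hfill$\Box$
\end{corollary}

\section{Problems}
\label{problems}

When $t=0$, one might hope for a proof by averaging, for instance from
five directed cuts that cover each edge twice.  Such a proof would
apply to weighted digraphs as well, and the next example rules it out.

\medskip

\noindent {\it Example 2.} Take two disjoint directed $5$-cycles with
edges of weight $4$, and add all $25$ edges from the first cycle to the
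second, with weight $1$.  This digraph is in $D(1,1)$, has no directed
triangle, and has total weight $65$.  If a directed cut contains $a$
edges of the first cycle and $b$ edges of the second, then $a,b\le 2$,
and its weight is at most
\[
4(a+b)+(5-a)(5-b)=24+(a-1)(b-1)\le 25 .
\]
So no directed cut has more than $5/13<2/5$ of the total weight.

\medskip

On the other hand, $1/3$ of the weight can always be achieved, because
the edges of every digraph in $D(1,1)$ can be covered by three directed
cuts \cite{alonetal}.

\begin{problem}
Let $D\in D(1,1)$ have nonnegative edge weights and no directed
triangle.  Must some directed cut carry at least $5/13$ of the total
weight?
\end{problem}

\end{document}
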